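\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\hx}{{\hat{\mathbf x}}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Pseudorelativistic densities at the nuclei]{The densities of
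pseudorelativistic eigenfunctions have complete asymptotic expansions
at the nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study eigenfunctions of the Coulomb Hamiltonian of $N$ interacting
electrons with kinetic energy $\sqrt{p^2+m^2}-m$, for all nuclear
charges up to and including the critical one, $Z\alpha=2/\pi$. We
prove that at each nucleus the one-electron density has a complete
asymptotic expansion in powers and logarithms of the distance $r$,
which may be differentiated term by term. It begins with
$Ar^{-2\sigma}$, where $(1-\sigma)\tan(\pi\sigma/2)=Z\alpha$. The
constant $A$ is positive for non-negative eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction and results}

Fournais and S\o rensen \cite{FS} showed that the one-electron
densities of pseudorelativistic molecules with subcritical charges are
smooth away from the nuclei. They built on the non-relativistic result
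\cite{FHHS1}. Analyticity away from the nuclei was proved for
non-relativistic densities in \cite{FHHS2}, and for pseudorelativistic
Hartree--Fock orbitals in \cite{DFSS}. Our purpose is to extend the
theorem of \cite{FS} up to the nuclei, and to the critical charge.

The pseudorelativistic results at a nucleus that we know of concern
one electron, or electrons without interaction. Fall and Felli
\cite{FF} found the leading behaviour of solutions of subcritical
one-body equations. Jakubowski, Kaleta and Szczypkowski \cite{JKS}
gave sharp bounds for one-body eigenfunctions, and Frank and Merz
\cite{FM} did so for the density of the non-interacting atom. For the
non-relativistic many-body problem, see \cite{FHHS3} for the structure
at two-particle collisions and \cite{AMN} for weighted Sobolev
regularity.

The interacting pseudorelativistic problem has two particular
difficulties. The kinetic energy and all the Coulomb terms scale in
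the same way, so no interaction is of lower order. Moreover, the
kinetic energy is not pseudolocal on $\R^{3N}$: it carries the
singularity of a collision to distant configurations. An expansion of
the density to all orders therefore has to deal with all collisions at
once.

Let $R_1,\dots,R_L\in\R^3$ be distinct, let $m\ge0$ and $\alpha>0$,
and put $T(p)=\sqrt{-\Delta+m^2}-m$. The Hamiltonian is
\begin{equation}\label{eq:H}
 \bH=\sum_{j=1}^N\Big\{T(p_j)-\sum_{\ell=1}^L
 \frac{Z_\ell\alpha}{|x_j-R_\ell|}\Big\}
 +\sum_{i<j}\frac{\alpha}{|x_i-x_j|},
 \qquad 0<Z_\ell\alpha\le\frac2\pi,
\end{equation}
defined in $L^2(\R^{3N})$ as the Friedrichs extension from
$C_c^\infty(\R^{3N})$. If all $Z_\ell\alpha<2/\pi$, this is the
operator of \cite{FS}. The density of an eigenfunction $\psi$, with
$\bH\psi=E\psi$, is $\rho=\sum_j\rho_j$, where
\[
 \rho_1(x)=\int_{\R^{3N-3}}|\psi(x,x_2,\dots,x_N)|^2\,dx_2\cdots dx_N
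\]
and $\rho_2,\dots,\rho_N$ are defined likewise. Recall (see
\cite{FLS,BGJP}) that in $\R^3$
\begin{equation}\label{eq:Phi}
 |p|\,|x|^{-s}=\Phi(s)|x|^{-s-1},\qquad
 \Phi(s)=(1-s)\tan\frac{\pi s}{2},\qquad 0<s<2.
\end{equation}
Here $\Phi(2-s)=\Phi(s)$, and $\Phi$ increases strictly from $0$ to
$2/\pi$ on $(0,1]$. Define $\sigma_\ell\in(0,1]$ by
$\Phi(\sigma_\ell)=Z_\ell\alpha$.

\begin{thm}\label{thm:main}
Let $\psi$ be an eigenfunction of $\bH$. Then $\rho$ is smooth on
$\R^3\setminus\{R_1,\dots,R_L\}$, and the following holds for each
$\ell$.
\begin{enumerate}
\item[(a)] There are a set $\mathcal E\subset\mathbb C\times\mathbb
N_0$ and functions $a_{\lambda,k}\in C^\infty(\mathbb S^2)$ with the
following property. For every $M\in\R$ the set $\mathcal
E_M=\{(\lambda,k)\in\mathcal E:\re\lambda\le M\}$ is finite, and for
every multi-index $\beta$, as $x\to0$,
\[
 \partial^\beta\Big[\rho(R_\ell+x)-\sum_{(\lambda,k)\in\mathcal E_M}
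 |x|^\lambda(\log|x|)^k\,a_{\lambda,k}\Big(\frac{x}{|x|}\Big)\Big]
 =O\big(|x|^{M-|\beta|}\big).
\]
\item[(b)] There are constants $A_\ell\ge0$ and $\varepsilon>0$ such
that, for every $\beta$,
\[
 \partial^\beta\big[\rho(R_\ell+x)-A_\ell|x|^{-2\sigma_\ell}\big]
 =O\big(|x|^{-2\sigma_\ell+\varepsilon-|\beta|}\big).
\]
\item[(c)] If $\psi\ge0$, then $A_\ell>0$.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:main}\leavevmode
\begin{enumerate}
\item[(i)] The theorem contains \cite[Theorem 1.1]{FS}, which is not
used in the proof. The eigenvalue may be embedded, and no decay of
$\psi$ is assumed. Parts (a) and (b) hold with spin and any
statistics, since they apply to each spin component.
\item[(ii)] If the bottom of the spectrum in $L^2(\R^{3N})$ is an
eigenvalue, it has a non-negative eigenfunction. So (c) shows that the
power $-2\sigma_\ell$ is optimal. We do not prove that $A_\ell>0$ for
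fermionic ground states with $N\ge3$.
\item[(iii)] The higher exponents come from eigenvalues of a dilation
operator. We do not compute them, and we make no claim about
convergence of the series.
\item[(iv)] The proof also gives a complete expansion of $\psi$
itself, in the $L^2$ mean, at every point of $\R^{3N}$, however many
particles collide there. See Proposition~\ref{prop:psi} and
Lemma~\ref{lem:expansion}.
\end{enumerate}
\end{remark}

Part (a) follows from an elliptic regularity theorem, which is stated
in Section~\ref{sec:abstract} and proved in Sections~\ref{sec:oper}
and~\ref{sec:dil}. It is applied in Section~\ref{sec:exp}. Parts (b)
and (c) are proved in Section~\ref{sec:lead}.

We borrow several classical ideas. The use of directions parallel to
the singularities comes from \cite{FHHS1,FS}, and the induction over
collisions is a dimension reduction in the manner of Federer. As in
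Kondrat'ev's theory \cite{Kon}, expansions arise from a spectral
problem for dilations. We treat it through the essential spectral
radius, as is customary for transfer operators.

\medskip\noindent{\bf Notation.}
We write $\bT=\sum_jT(p_j)$, $\bT_0=\sum_j|p_j|$ and $\langle
x\rangle=(1+|x|^2)^{1/2}$. For a bounded operator $A$ on a seminormed
space, $\gamma(A)$ is the infimum of all $\delta$ such that finitely
many balls of radius $\delta$ cover the image of the unit ball. We put
$r_e(A)=\lim_k\gamma(A^k)^{1/k}$, and $r(A)$ is the spectral radius.
The facts we need about these numbers and about quadratic forms are in
Appendix~\ref{app}.

\section{The abstract theorem}\label{sec:abstract}

Let $X=(\R^3)^n$ and $d=3n$. To obtain estimates which are uniform at
infinity, we make the set of singularities periodic. Put
$\Lambda=\{R_1,\dots,R_L\}+\Z^3$. The \emph{collisions} of $\bx\in X$
are the pairs $i\ne j$ with $x_i-x_j\in\Z^3$ and the indices $i$ with
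$x_i\in\Lambda$. The directions parallel to them form the space
\[
 Y(\bx)=\{y\in X:\ y_i=y_j\text{ if }x_i-x_j\in\Z^3,\quad
 y_i=0\text{ if }x_i\in\Lambda\}.
\]

When working at a point $\bx_0$ we take it as the origin and write
$Y=Y(\bx_0)$. A \emph{ball} is then centred at the origin, and so
small that no new collisions occur in its closure, while the old ones
are given there by $x_i=x_j$ or $x_i=0$. Within a ball, dilations and
translations along $Y$ preserve the collisions of each point. Also
$Y(\bx)\supsetneq Y$ if $\bx\notin Y$. Unless we say otherwise,
\emph{induction} means induction on the codimension of $Y$.

Fix $b\in\{2,3\}$ and $q\in\{1,2\}$. For $y\in Y$ and $k\ge1$ let
\[
 S_yu(\bx)=u(y+\bx/b),\qquad S=S_0,\qquad
 S_{y,k}u=S^{k-1}S_yu=u(y+\cdot/b^k).
\]

\begin{defn}\label{def:reg}
Let $M\in\R$. An \emph{$M$-space} at $\bx_0$ is a Banach space $V$,
continuously embedded in $L^q(B)$ for a ball $B$, such that
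\begin{enumerate}
\item[(R1)] the $S_y$, for small $y\in Y$, are uniformly bounded
operators on $V$;
\item[(R2)] $r_e(S)\le b^{-M}$ on $V$;
\item[(R3)] the unit ball of $V$ is $M$-regular at every $\bx\notin Y$
close enough to the origin.
\end{enumerate}
A set of functions is \emph{$M$-regular} at $\bx_0$ if its restriction
to some ball is a bounded subset of an $M$-space at $\bx_0$. It is
$M$-regular \emph{on} a set if it is so at each point of that set.
\end{defn}

This is a definition by induction, since (R3) is empty when $Y=X$.
Condition (R2) will produce an expansion up to order $M$. Condition
(R3) requires the same of the rescaled remainders at all simpler
collisions.

A \emph{model potential} at $\bx_0$ is a function
\[
 W(\bx)=-\sum_j\frac{\kappa_j}{|x_j|}
 +\sum_{i<j}\frac{\alpha_{ij}}{|x_i-x_j|},\qquad
 0\le\kappa_j\le\frac2\pi,\quad\alpha_{ij}\ge0,
\]
in which only terms belonging to collisions of $\bx_0$ occur. It is
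homogeneous of degree $-1$ and invariant under translations along $Y$.
Let $\cQ_W$ be the form domain of the Friedrichs extension of
$\bT_0+W$.

\begin{assump}\label{as}
Let $n=N$ and $q=2$, and let $W$ be a model potential at $\bx_0$. The
set $\cU\subset L^2(X)$ has the following properties.
\begin{enumerate}
\item[(i)] Its elements are supported in a fixed compact set, and it
is $M$-regular on $X$.
\item[(ii)] There is a neighbourhood $\Omega$ of $\bx_0$ such that
$\theta u\in\cQ_W$ for all $\theta\in C_c^\infty(\Omega)$ and
$u\in\cU$.
\item[(iii)] The distributions $(\bT_0+W)u$, $u\in\cU$, form an
$M$-regular set at $\bx_0$.
\end{enumerate}
\end{assump}

\begin{thm}\label{thm:abstract}
Let $M\ge-d/2$. Under Assumption~\ref{as}, the set $\cU$ is
$(M+1)$-regular at $\bx_0$.
\end{thm}

\section{Operations on regular sets}\label{sec:oper}

We say `regular' when the order is clear from the context.

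\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(i)] An $M$-regular set is regular of every lower order. The
sums $\sum c_iu_i$ of its elements with $\sum|c_i|\le C$ form an
$M$-regular set.
\item[(ii)] \emph{(Lifting.)} Let $\tilde V$ be a seminormed space and
$\iota:\tilde V\to L^q(B)$ a bounded linear map. Suppose that there are
uniformly bounded operators $\tilde S_y$ on $\tilde V$, for small
$y\in Y$, with $\iota\tilde S_y=S_y\iota$ and $r_e(\tilde S_0)\le
b^{-M}$. Suppose also that the image of the unit ball under $\iota$ is
$M$-regular at all $\bx\notin Y$ near $0$. Then this image is
$M$-regular at $0$.
\item[(iii)] Finite unions and sums of regular sets are regular. The
restriction of an $M$-space to a smaller ball is an $M$-space.
\item[(iv)] Regularity is preserved by a map $\bx\mapsto\mathbf
a+t\bx$, $t>0$, between points with the same collisions. If $\cU$ is
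regular at $0$, then so is the set of all its small translates along
$Y$, and $\cU$ is regular on a neighbourhood of $0$. If $\cU$ is
regular on a ball $B$ of radius $R$, then, for fixed $k$, so is
$\{S_{y,k}u:u\in\cU,\ y\in Y,\ |y|\le R/4\}$.
\item[(v)] For $q=2$, bounded sets in $L^2(B)$ are $(-d/2)$-regular,
and bounded sets in $H^{1/4}(B)$ are $(1/4-d/2)$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by induction and completeness. For (ii), complete
$\tilde V$ and divide by the kernel of $\iota$. Neither step increases
$r_e$, and (R3) follows from (i). For (iii), apply this construction
to a direct sum (using induction) and to the restriction map.

The first claim in (iv) follows by induction on transporting the
$M$-space. The second follows from the first and (R1), since
$u(y+\cdot)=(S_yu)(b\,\cdot)$. It gives regularity at the points of $Y$
near $0$, and (R3) gives it at the others. The last claim follows from
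the first two and compactness, since $Y\subset Y(\bx)$ on $B$.

In (v), $\|S\|\le b^{d/2}$ on $L^2(B)$. On $H^{1/4}(B)$ modulo
constants, with the Gagliardo norm, $\|S\|\le b^{d/2-1/4}$. Condition
(R3) follows by induction.
\end{proof}

We shall often use the following uniqueness principle.
\begin{enumerate}
\item[(U)] Let $f\in L^q(B)$ satisfy $P(S)f=0$ for a non-zero
polynomial $P$ whose roots have modulus $>b^{-\mu}$. If
$\|S^kf\|_{L^q(B)}=O(b^{-k\mu})$, in particular if $f$ vanishes near
$0$, then $f=0$.
\end{enumerate}
Indeed, $\|S^{-k}\|=o(b^{k\mu})$ on the finite-dimensional span of the
$S^if$, and $f=S^{-k}S^kf$.

Let $V$ be an $M$-space. Call $\mu<M$ \emph{admissible} if $S$ has no
spectrum of modulus $b^{-\mu}$. This excludes only a discrete subset
of $(-\infty,M)$. The Riesz projection $\Pi$ for the spectrum of
modulus $>b^{-\mu}$ then has a finite-dimensional range $\cF$, and
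\begin{equation}\label{eq:Riesz}
 \|S^k(1-\Pi)\|\le Cb^{-k\mu},\qquad S\cF=\cF,\qquad
 S_y\cF\subset\cF\quad(y\in Y\text{ small}).
\end{equation}
To see the last inclusion, note that $S_yS^k=S^kS_{y/b^k}$. Hence, for
$f\in\cF$,
\[
 (1-\Pi)S_yf=S^k(1-\Pi)S_{y/b^k}(S|_\cF)^{-k}f\longrightarrow0 .
\]
By (U), the germ of $\Pi v$ depends only on $b$, $\mu$ and the germ of
$v$, and not on $V$. Also by (U), the $L^q$ norm on any smaller ball
is a norm on $\cF$.

\begin{lemma}\label{lem:product}
Let $\cU$ be $M$-regular at a point.
\begin{enumerate}
\item[(i)] The products $fu$, with $u\in\cU$ and $f$ in a bounded
subset of $C^\infty$, form an $M$-regular set.
\item[(ii)] If $q=2$ and $M\ge-d/2$, the products $\bar uv$, with
$u,v\in\cU$, form an $(M-d/2)$-regular set for $q=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cU$ be bounded in the $M$-space $V$. In (i), the functions $f$
are bounded in a Banach space $V'$ with norm
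$\sup_k\|\nabla^kf\|_{L^\infty(B)}/C_k$, for suitable $C_k$. On $V'$
the $S_y$ are contractions. Moreover $S$ is compact by the
Arzel\`a--Ascoli theorem, since the $k$th derivatives gain a factor
$b^{-k}$. Apply lifting to the projective tensor product $V'\otimes V$,
with $\iota(f\otimes v)=fv$ and $\tilde S_y=S_y\otimes S_y$. The bound
on $r_e$ is \eqref{eq:tensor}. Regularity off $Y$ follows by induction
and Lemma~\ref{lem:basic}(i).

For (ii), use $\overline V\otimes V$ in the same way. Here $r(S)\le
b^{d/2}$ on $V$, because the spectrum of modulus $>b^{-M}$ consists of
eigenvalues with eigenvectors in $L^2(B)$.
\end{proof}

Now single out one variable and write $\bx=(\hx,x_j)$. The
\emph{fibre} over $\hx_0$ is $\{\hx_0\}\times\R^3$. A point of the
fibre is \emph{free} if $j$ takes part in none of its collisions. The
other points of the fibre form a locally finite set.

\begin{lemma}\label{lem:integral}\leavevmode
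\begin{enumerate}
\item[(i)] A set of functions of $\hx$ which is $M$-regular at $\hx_0$
is $M$-regular on the fibre, as a set of functions of $\bx$.
\item[(ii)] Let $\cU$ be $M$-regular on the fibre, and let its elements
vanish for $x_j$ outside a fixed compact set. Then $\{\int
u\,dx_j:u\in\cU\}$ is $M$-regular at $\hx_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\hat Y=Y(\hx_0)$. Part (i) follows by lifting and induction, since
$Y(\hx_0,x_j)$ projects into $\hat Y$ and the unit ball of an $M$-space
is regular on a whole neighbourhood. We prove (ii) in two steps, each
by induction on the codimension of $\hat Y$.

\smallskip\noindent{\bf Step 1.} \emph{If $Q\subset\R^3$ is a closed
cube of free points and $\cU$ is regular on $\{\hx_0\}\times Q$, then
$\{\int_Qu\,dx_j\}$ is regular at $\hx_0$.}

After subdividing, we may suppose that $Q$ lies in a sufficiently small
neighbourhood of a free point, the origin, at which $\cU$ is bounded in
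an $M$-space $V$. Here $Y=\hat Y\times\R^3$. Tile $Q$ by $b^3$ cubes
$c+Q/b$, and put
\[
 \iota v=\int_Qv\,dx_j,\qquad
 \tilde S_{\hat y}=b^{-3}\sum_cS_{(\hat y,c)} .
\]
Then $\iota\tilde S_{\hat y}=S_{\hat y}\iota$. The operator
$\tilde S_0^k$ is an average of operators $S_{(0,c),k}$ with
$c+Q/b^k\subset Q$. By \eqref{eq:Riesz} it maps the unit ball to within
$Cb^{-k\mu}$ of $\cF$, for every admissible $\mu$. Thus $r_e(\tilde
S_0)\le b^{-M}$. The cube remains free over all points near $\hx_0$, so
induction gives regularity off $\hat Y$. Lifting proves the claim.

\smallskip\noindent{\bf Step 2.} By Step 1 and a partition of unity, it
remains to treat $\iota v=\int\omega(x_j)v\,dx_j$. Here $v$ lies in the
unit ball of an $M$-space $V$ at a non-free point, the origin, and
$\omega\in C_c^\infty$ has small support and equals $1$ near $0$.

Each $\hat y\in\hat Y$ extends to some $y=(\hat y,y_j)\in Y$. Indeed,
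take $y_j=y_i$ if $j$ collides with $i$, and $y_j=0$ if $j$ collides
with $\Lambda$. This is consistent because collisions are transitive.
Put $\omega_y=\omega-\omega(b(\cdot-y_j))$. Then
\[
 S_{\hat y}\iota v=b^{-3}\iota S_yv+S_{\hat y}J_yv,\qquad
 J_yv=\int\omega_yv\,dx_j .
\]
For small $y$ the $\omega_y$ are bounded in $C^\infty$ and supported in
a fixed compact set of free points. By Lemma~\ref{lem:product} and
Step 1, the $J_y$ are uniformly bounded from $V$ to an $M$-space $V_1$
at $\hx_0$. Apply lifting to $V\oplus V_1$, with the map
$(v,w)\mapsto\iota v+w$ and the operators
\[
 (v,w)\longmapsto\big(b^{-3}S_yv,\ S_{\hat y}(J_yv+w)\big).
\]
These are triangular, so $r_e\le b^{-M}$ for $y=0$. Regularity off
$\hat Y$ holds by induction.
\end{proof}

Let $\mathcal K$ be the span of the functions $1$, $\log|w|$ and
$|w|^{-2}$ on $\R^3$.

\begin{lemma}\label{lem:kernel}
Let $\cU$ be $M$-regular on the fibre through $\bx_0$, and let
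$K\in\mathcal K$. Let $a(\bx,x_j')$ range over a bounded set of smooth
functions, defined for $\bx$ near $\bx_0$ and vanishing for $x_j'$
outside a fixed compact set. Then the functions
\[
 \int a(\bx,x_j')\,K(x_j-x_j')\,u(\hx,x_j')\,dx_j',\qquad u\in\cU,
\]
form an $M$-regular set at $\bx_0$.
\end{lemma}

\begin{proof}
Cut $a$ off in $\bx$ and expand it in a Fourier series. The
coefficients decay faster than any power, uniformly in $a$, and so do
the cube roots of their moduli. Hence, near $\bx_0$,
$a=\sum_ic_i\,a_i(\bx)\,a_i'(x_j')$, where $\sum|c_i|\le C$ and the
$a_i$, $a_i'$ are bounded in $C^\infty$, $C_c^\infty$ respectively.
For $K=1$ the claim now follows from Lemmas~\ref{lem:product}
and~\ref{lem:integral}. This covers all smooth kernels.

By the same decomposition, it remains to treat $\iota(K\otimes
v)=K*(\omega v)$. Here $v$ lies in the unit ball of an $M$-space $V$ at
$\bx_0=0$, the cutoff $\omega$ is as above, and the convolution is in
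$x_j$. We have
\[
 S_y\iota(K\otimes v)=\iota\big(b^{-3}K(\cdot/b)\otimes S_yv\big)
 +S_y\big(K*(\omega_yv)\big).
\]
Near $0$ the term $K*(\omega_yv)$ has a smooth kernel, so it is bounded
in an $M$-space $V_1$. The map $K\mapsto b^{-3}K(\cdot/b)$ has spectral
radius $b^{-1}$ on $\mathcal K$. We conclude by lifting and induction
as in Step 2, using $(\mathcal K\otimes V)\oplus V_1$.
\end{proof}

\section{The dilation argument}\label{sec:dil}

Each of the operations above may enlarge the $M$-space, whereas a
spectral argument needs one fixed space. The next lemma provides it. In
part (ii), the sequence may be regular by means of spaces that are
unrelated to $V$. In this section $q=2$.

\begin{lemma}\label{lem:seminorm}
Let $M<M'$, and let $V$ be an $M'$-space on $B$ whose unit ball is
$M'$-regular on $B$. There is a continuous seminorm $\cN$ on $V$, with
$\cN(v)\ge\|v\|_{L^2(B/b)}$, such that
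\begin{enumerate}
\item[(i)] the $S_y$, for small $y\in Y$, are uniformly $\cN$-bounded,
and $\{v\in V:\cN(v)\le1\}$ is $M$-regular at $0$;
\item[(ii)] if a sequence $v_i\in V$ is $M'$-regular on $B$ and tends
to $0$ in $L^2(B)$, then $\cN(v_i)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a sequence as in (ii) a \emph{null sequence}. Choose a shell
$\Sigma=\{z\in Y^\perp:\delta\le|z|\le b\delta\}$ in $B$; it is empty
if $Y=X$. At each $z\in\Sigma$ the unit ball of $V$ is bounded in an
$M'$-space on a small ball inside $B$, to which the lemma applies by
induction. This gives a seminorm $\cN_z$ on $V$ whose unit ball is
$M$-regular on a neighbourhood of $z$. Finitely many of these
neighbourhoods, with centres $z_l$, cover $\Sigma$. Put
\[
 \|v\|_*=\|v\|_{L^2(B)}+\sum_l\cN_{z_l}(v).
\]
Then $\{\|v\|_*\le1\}$ is $M$-regular on $\Sigma$, and $\|v_i\|_*\to0$
for null sequences.

Fix an admissible $\mu\in(M,M')$, with its $\Pi$ and $\cF$. For a small
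$\epsilon>0$ define
\[
 [v]=\sup_{k\ge1}\ \sup_{y\in Y,\,|y|\le\epsilon}\
 b^{kM}\inf_{f\in\cF}\|S_{y,k}v-f\|_*,\qquad
 \cN(v)=[v]+\|v\|_{L^2(B/b)} .
\]

\noindent{\bf Proof of (ii).} Let $(v_i)$ be a null sequence. We must
show that
\begin{equation}\label{eq:null}
 b^{k_iM}\inf_{f\in\cF}\|S_{y_i,k_i}v_i-f\|_*\longrightarrow0
\end{equation}
for every choice of $y_i$ and $k_i$. Passing to subsequences, we may
assume that $k_i$ is constant or tends to infinity. In the first case
$(S_{y_i,k_i}v_i)$ is a null sequence by Lemma~\ref{lem:basic}(iv), and
\eqref{eq:null} follows.

In the second case, the sequence $w_i=S_{y_i}v_i\in V$ is $M'$-regular
at $0$, so it is bounded in some $M'$-space $V'$. After a small change
of $\mu$, which does not change $\Pi$, this number is admissible for
$V'$ too. By (U), the Riesz projections of $w_i$ in $V$ and in $V'$
agree. So \eqref{eq:Riesz}, used in $V'$, shows for each fixed $l$ that
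\[
 e_i=b^{k_iM}S^{k_i-1-l}(1-\Pi)w_i\longrightarrow0\quad\text{in }V'.
\]
Choose $l$ so large that the unit ball of $V'$ is $M'$-regular on
$B/b^l$. Then $(S^le_i)$ is a null sequence in $V$. Since
$S^{k_i-1}\Pi w_i\in\cF$, this gives \eqref{eq:null}.

It follows that $\cN$ is finite and continuous. Otherwise there would be
$u_i$ in the unit ball of $V$ with $\cN(u_i)\ge i$, and $(u_i/i)$ would
contradict (ii).

\smallskip\noindent{\bf Proof of (i).} We have
$S_{y,k}S_{y'}=S_{y'+y/b,\,k+1}$. Hence $[S_{y'}v]\le b^{-M}[v]$ for
$|y'|\le\epsilon/2$, which gives the uniform boundedness.

By \eqref{eq:Riesz}, $[f]=0$ for $f\in\cF$. Taking $k=1$, $y=0$ and
using $S\cF=\cF$, we find $\inf_{f\in\cF}\cN(v-f)\le C[v]$. Thus $S^k$
maps $\{\cN\le1\}$ to within $Cb^{-kM}$ of $\cF$, and $r_e(S)\le
b^{-M}$ with respect to $\cN$.

Finally, let $\bx=y+z$ be near $0$, with $y\in Y$ and $0\ne z\in
Y^\perp$. Choose $k\ge1$ with $b^kz\in\Sigma$. If $\cN(v)\le1$, then
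$S_{y,k}v=f+w$ with $f\in\cF$ and $\|w\|_*\le2b^{-kM}$. The functions
$S_{y,k}v$ are bounded in $L^2$ on a small ball, so the $f$ are bounded
in $\cF$. Therefore the $S_{y,k}v$ are $\|\cdot\|_*$-bounded, and form
an $M$-regular set at $b^kz$. By Lemma~\ref{lem:basic}(iv),
$\{\cN\le1\}$ is $M$-regular at $\bx$. Lifting, with $\iota$ the
restriction to $B/b$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
We start with two consequences of Assumption~\ref{as}. First, it also
holds at every $\bx$ near $\bx_0$, with the model potential consisting
of the terms of $W$ that are singular at $\bx$. The other terms are
smooth near $\bx$, so this follows from Lemmas~\ref{lem:product}
and~\ref{lem:forms}. Secondly, $\cU$ is bounded in $H^{1/4}$ near
$\bx_0$, again by Lemma~\ref{lem:forms}.

Let $\mathcal P(M,M')$ be the statement that Assumption~\ref{as} with
order $M$ implies $M'$-regularity, for all points and all model
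potentials. By Lemma~\ref{lem:basic}(v), $\mathcal P(-d/2,1/4-d/2)$ is
true. We shall prove that any gain improves to a gain of one:
\begin{equation}\label{eq:improve}
 \mathcal P(M,M')\text{ for some }M'>M
 \quad\Longrightarrow\quad\mathcal P(M,M+1).
\end{equation}
Since $\mathcal P(M,M+1)$ implies $\mathcal P(M_1,M+1)$ for $M\le
M_1<M+1$, repeated use of \eqref{eq:improve} proves the theorem. So
assume $\mathcal P(M,M')$. We prove $\mathcal P(M,M+1)$ at $\bx_0=0$ by
induction.

\smallskip\noindent{\bf A space of solutions.}
By $\mathcal P(M,M')$, the set $\cU$ is bounded in an $M'$-space $V$ on
a ball $B\subset\Omega$. Shrink $B$ so that Lemma~\ref{lem:seminorm}
applies, and let $\cN$ be the seminorm it gives. Choose a ball
$B_1\subset B/b$ on which $\{\cN\le1\}$ is $M$-regular, and $\chi\in
C_c^\infty(B_1)$ with $\chi=1$ near $0$. For $v\in V$ and small $y\in
Y$ put
\[
 \cL v=(\bT_0+W)(\chi v),\qquad
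 \chi_y=\chi-\chi(b(\cdot-y)),\qquad J_yv=\bT_0(\chi_yv).
\]
The $\chi_y$ are bounded in $C_c^\infty(B_1)$ and vanish on a fixed
neighbourhood of $0$. We have $\chi S_yv=S_y((\chi-\chi_y)v)$ and
$(\bT_0+W)S_y=b^{-1}S_y(\bT_0+W)$. Hence
\begin{equation}\label{eq:key}
 \cL S_yv=b^{-1}S_y(\cL v-J_yv)\qquad\text{near }0 .
\end{equation}

By \eqref{eq:nu}, both $J_yv$ and $\bT_0((1-\chi)u)$ are given near $0$
by integrals over the fibres with smooth kernels. By
Lemma~\ref{lem:kernel} and Assumption~\ref{as}, there is therefore an
$M$-space $V_1$, on a small ball $B_2$, in which the sets
\[
 \cL\cU\qquad\text{and}\qquad
 \{J_yv:\ \cN(v)\le1,\ y\in Y\text{ small}\}
\]
are bounded. Let $\tilde V$ consist of all $v\in V$ such that $\cL
v|_{B_2}\in V_1$ and $\theta v\in\cQ_W$ for every $\theta\in
C_c^\infty(B)$. Give it the seminorm
\[
 \cN(v)+\|\cL v\|_{V_1},
\]
and let $\mathcal B$ be its unit ball. Then $\cU$ is bounded in $\tilde
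V$. The $S_y$ preserve $\cQ_W$, so by \eqref{eq:key} they are uniformly
bounded on $\tilde V$ for small $y\in Y$.

The set $\chi\mathcal B$ satisfies Assumption~\ref{as} at $0$, hence at
all nearby points. By induction, $\mathcal B$ is $(M+1)$-regular at all
$\bx\notin Y$ near $0$. By lifting, it only remains to prove that
$r_e(S)\le b^{-M-1}$ on $\tilde V$.

\smallskip\noindent{\bf The essential spectral radius.}
Apply $\mathcal P(M,M')$ and the $H^{1/4}$ bound to $\chi\mathcal B$.
They show that, on some ball $B_3$, the set $\mathcal B$ is
$M'$-regular and precompact in $L^2$. Fix $l$ with $B/b^l\subset B_3$.
Then $S^l\mathcal B\subset V$ is $M'$-regular on $B$ and precompact in
$L^2(B)$. Applying Lemma~\ref{lem:seminorm}(ii) to differences of terms
of $L^2$-Cauchy sequences, we see that $S^l\mathcal B$ is totally
bounded for $\cN$. The same is then true of $S^{l+i}\mathcal B$ for
each $i\ge0$.

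Iteration of \eqref{eq:key} gives
\[
 \cL S^{l+k}v=b^{-k}S^k\cL S^lv
 -\sum_{i=0}^{k-1}b^{i-k}S^{k-i}J_0S^{l+i}v .
\]
As $v$ ranges over $\mathcal B$, the sum ranges over a totally bounded
subset of $V_1$, while $\cL S^lv$ stays bounded in $V_1$. Consequently
\[
 \gamma\big(S^{l+k}|_{\tilde V}\big)\le
 C\,b^{-k}\,\gamma\big(S^k|_{V_1}\big),
\]
with $C$ independent of $k$. By (R2) for $V_1$ we get $r_e(S|_{\tilde
V})\le b^{-M-1}$. This proves \eqref{eq:improve}.
\end{proof}

\section{The expansion of the density}\label{sec:exp}

\begin{prop}\label{prop:psi}
For every $M$ and for $b=2,3$, the eigenfunction $\psi$ is $M$-regular
on $\R^{3N}$ with $q=2$, and $\rho$ is $M$-regular on $\R^3$ with
$q=1$.
\end{prop}

\begin{proof}
For $\bn\in(\Z^3)^N$ put
\[
 w_\bn=\sum_{\bn'\in(\Z^3)^N}\|\psi\|_{L^2(\bn'+[0,1]^{3N})}
 \prod_{j=1}^N\langle n_j-n_j'\rangle^{-4},\qquad
 \psi_\bn=w_\bn^{-1}\psi(\cdot+\bn).
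\]
Write $\bn+ke_j$ for the result of adding $k\in\Z^3$ to $n_j$. On
$\Z^3$ the function $\langle\cdot\rangle^{-4}$ is summable, and
$\langle\cdot\rangle^{-4}*\langle\cdot\rangle^{-4}\le
C\langle\cdot\rangle^{-4}$. Therefore
\begin{equation}\label{eq:weights}
 \sum_\bn w_\bn^2<\infty,\qquad
 \sum_{k\in\Z^3}\langle k\rangle^{-4}w_{\bn+ke_j}\le Cw_\bn .
\end{equation}
The set $\{\psi_\bn\}$ is bounded in $L^2_{\rm loc}$, so it is
$(-3N/2)$-regular everywhere. Suppose that it is $M$-regular
everywhere. We show that it is $(M+1)$-regular at any given $\bx_0$.

On a fixed neighbourhood of $\bx_0$, the potential of $\bH$ translated
by $\bn$ equals $W_\bn+U_\bn$. Here $W_\bn$ is one of finitely many
model potentials at $\bx_0$, and the $U_\bn$ are bounded in $C^\infty$.
Let $\chi\in C_c^\infty$ equal $1$ near $\bx_0$. With $\nu_m$ from
\eqref{eq:nu}, the eigenvalue equation gives, near $\bx_0$,
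\begin{align*}
 (\bT_0+W_\bn)(\chi\psi_\bn)
 &=(E-U_\bn)\psi_\bn-(\bT-\bT_0)(\chi\psi_\bn)\\
 &\quad+\sum_j\int\nu_m(x_j-x_j')\,
 \big((1-\chi)\psi_\bn\big)(\hx,x_j')\,dx_j' .
\end{align*}
The first two terms on the right form $M$-regular sets, by
Lemmas~\ref{lem:product} and~\ref{lem:kernel} and \eqref{eq:mass}. In
the $j$th integral, insert a partition of unity
$\sum_{k\in\Z^3}\omega(x_j'-k)=1$ with $\omega\in C_c^\infty$, and shift
$x_j'$ by $k$. The $k$th term is $\langle
k\rangle^{-4}w_{\bn+ke_j}/w_\bn$ times the integral of
$\psi_{\bn+ke_j}$ against
\[
 \langle k\rangle^4\,\omega(x_j')\,\nu_m(x_j-x_j'-k)\,
 (1-\chi)(\hx,x_j'+k).
\]
These kernels are bounded in $C^\infty$ for $\bx$ near $\bx_0$. By
Lemma~\ref{lem:kernel}, Lemma~\ref{lem:basic}(i) and
\eqref{eq:weights}, the integrals also form an $M$-regular set.
Assumption~\ref{as}(ii) holds by Lemma~\ref{lem:forms}. So
Theorem~\ref{thm:abstract}, applied once for each model potential,
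gives $(M+1)$-regularity. Thus $\{\psi_\bn\}$ is regular of every
order.

Finally,
\[
 \rho_1(x)=\sum_{\bn:\,n_1=0}w_\bn^2\int
 |\psi_\bn(x,x_2,\dots,x_N)|^2\prod_{j\ge2}\omega(x_j)\,
 dx_2\cdots dx_N .
\]
The integrals form a set that is regular of every order, by
Lemmas~\ref{lem:product} and~\ref{lem:integral}, and the coefficients
are summable. The other $\rho_j$ are treated in the same way.
\end{proof}

We now turn regularity into expansions. Two values of $b$ are used in
order to exclude general periodic functions of $\log r$ as
coefficients. Write $D_rf=f(r\,\cdot)$.

\begin{lemma}\label{lem:expansion}
Let $u$ be $M$-regular at a point, the origin, for all $M$ and for
$b=2,3$. For each $\mu$ outside a countable set there is a finite sum
\[
 P_\mu(\bx)=\sum_{\re\lambda<\mu,\ k}|\bx|^\lambda(\log|\bx|)^k
 a_{\lambda,k}(\bx/|\bx|),\qquad a_{\lambda,k}\in L^q(\mathbb S^{d-1}),
\]
such that $\|D_r(u-P_\mu)\|_{L^q(B)}=O(r^\mu)$ as $r\to0$. The
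$a_{\lambda,k}$ do not depend on $\mu$, and $P_\mu=\Pi u$ near $0$.
\end{lemma}

\begin{proof}
For each $b$ and each integer $M$, fix an $M$-space containing $u$.
Take $\mu$ admissible for all those with $M>\mu$. Let $P^{(b)}=\Pi u$,
which does not depend on $M$. It satisfies $Q_b(D_{1/b})P^{(b)}=0$ for
a polynomial $Q_b$ whose roots have modulus $>b^{-\mu}$, and this
relation extends it to a function in $L^q_{\rm loc}(X)$. Call $f$
negligible if $\|D_rf\|_{L^q(B)}=O(r^\mu)$. By \eqref{eq:Riesz},
$u-P^{(b)}$ is negligible.

The function $Q_3(D_{1/3})P^{(2)}=Q_3(D_{1/3})(P^{(2)}-P^{(3)})$ is
negligible and is annihilated by $Q_2(D_{1/2})$. It vanishes by (U).
Now (U) with $b=3$ gives $P^{(2)}=P^{(3)}=:P_\mu$.

Hence the functions $D_{2^i3^j}P_\mu$, $i,j\in\Z$, span a
finite-dimensional space. The numbers $2^i3^j$ are dense in
$(0,\infty)$, so this space is invariant under all $D_r$. On it
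$D_r=r^G$ for a matrix $G$, and the Jordan form of $G$ gives the stated
form of $P_\mu$. We have $\re\lambda<\mu$ because $2^{-\lambda}$ is a
root of $Q_2$. Independence of $\mu$ follows from (U).
\end{proof}

\begin{lemma}\label{lem:smooth}
A set which is $M$-regular at a point without collisions is bounded in
$C^k$ near that point, for all integers $0\le k<M$.
\end{lemma}

\begin{proof}
Here $Y=X$. Take an admissible $\mu\in(k,M)$. For $f\in\cF$, the
mollifications $\int\phi(y)S_yf\,dy$ lie in $\cF$, are smooth on
$\overline B$, and approximate $Sf$. Since $S\cF=\cF$ has finite
dimension, $\cF\subset C^\infty(\overline B)$. Next,
$\|\nabla^lf\|_\infty=\|\nabla^lS^i(S|_\cF)^{-i}f\|_\infty\le
C_lb^{i(\mu-l)}$ for all $i$. So $\cF$ consists of polynomials of degree
at most $\mu$.

By \eqref{eq:Riesz} applied to $S_yv$, the elements $v$ of our set
differ from such polynomials by $O(r^\mu)$ in the $L^q$ mean over
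$\{|\bx-y|<r\}$, uniformly for small $y$ and $r$. Campanato's
characterisation of H\"older spaces \cite{Cam} gives the claim.
\end{proof}

\begin{proof}[Proof of smoothness and of Theorem~\ref{thm:main}(a)]
By Proposition~\ref{prop:psi} and Lemma~\ref{lem:smooth}, $\rho$ is
smooth outside $\Lambda$. Any given point other than a nucleus lies
outside $\Lambda$ after a change of the unit of length, which preserves
the form of \eqref{eq:H}. So $\rho$ is smooth away from the nuclei.

Apply Lemma~\ref{lem:expansion} to $\rho$ at $R_\ell=0$. Given $\beta$,
take $M>\max\{\mu,|\beta|\}$. By \eqref{eq:Riesz}, the functions
$b^{k\mu}S^k(\rho-P_\mu)$, $k\ge0$, are bounded in an $M$-space. By
(R3) and Lemma~\ref{lem:smooth} they are bounded in $C^{|\beta|}$ on a
shell $\delta\le|x|\le b\delta$. This says that
\[
 \partial^\beta(\rho-P_\mu)(x)=O(|x|^{\mu-|\beta|}).
\]
It also shows that $P_\mu$ is of class $C^{|\beta|}$ on a punctured
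ball. Each $a_{\lambda,k}$ is a finite linear combination of the
restrictions of $D_rP_\mu$ to $\mathbb S^2$, with $r$ as small as we
like, so it is smooth. Since $\mu$ can be taken arbitrarily large, (a)
follows.
\end{proof}

\section{The leading term}\label{sec:lead}

Let $h=T(p)-\sum_\ell Z_\ell\alpha|x-R_\ell|^{-1}$. Fix a function
$g>0$ which is smooth away from the nuclei, equals
$|x-R_\ell|^{-\sigma_\ell}$ near each $R_\ell$, and equals $1$ outside
a compact set. The next proof combines the ground state representation
with a Sobolev inequality, as in \cite{FLS}, and uses domination of
semigroups, as in \cite{FM}.

\begin{lemma}\label{lem:bounds}
With $L^2$ norms taken in the remaining variables, we have almost
everywhere
\[
 \|\psi(x,\cdot)\|\le Cg(x),\qquad
 \|\psi(x,x',\cdot)\|\le Cg(x)g(x').
\]
The same holds for any other choice of the frozen variables.
\end{lemma}

\begin{proof}
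By \eqref{eq:Phi}, the function $(|p|-Z_\ell\alpha|x-R_\ell|^{-1})g$ is
bounded near $R_\ell$, and $|p|g$ is bounded away from the nuclei. By
\eqref{eq:mass}, $|(T(p)-|p|)g|\le Cg$. So $U=(hg)/g$ is bounded. For
$v\in C_c^\infty(\R^3\setminus\{R_1,\dots,R_L\})$, formula
\eqref{eq:nu} gives
\[
 \langle gv,(h-U)gv\rangle=\frac12\iint|v(x)-v(x')|^2
 \nu_m(x-x')g(x)g(x')\,dx\,dx'.
\]
These functions $gv$ are dense in $H^{1/2}$, so they are a form core.
Thus $g^{-1}(h-U)g$ generates a symmetric Markov semigroup on
$L^2(g^2dx)$. Since $\inf g>0$, Lemma~\ref{lem:forms}(i) and Sobolev's
inequality give
\[
 \|v\|^2_{L^{12/5}(g^2dx)}\le C\|gv\|^2_{12/5}
 \le C\langle gv,(h-U+1)gv\rangle .
\]
A symmetric Markov semigroup satisfying such an inequality, with an
exponent greater than $2$, maps $L^2$ boundedly into $L^\infty$ at
positive times \cite[Section 2.4]{Dav}. As $U$ is bounded, $e^{-h}$
therefore has a non-negative kernel with $\|e^{-h}(x,\cdot)\|_2\le
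Cg(x)$.

Since the repulsion is non-negative,
\[
 |\psi|=e^{E}|e^{-\bH}\psi|\le e^E(e^{-h})^{\otimes N}|\psi| .
\]
Indeed, the inequality between the semigroups follows from Trotter's
formula when the attraction is truncated, and then from monotone
convergence of forms \cite[Theorem VIII.3.11]{Kato}. The lemma follows
by the Cauchy--Schwarz inequality.
\end{proof}

From now on $R_\ell=0$, $\kappa=Z_\ell\alpha$, $\sigma=\sigma_\ell$ and
$h_0=|p|-\kappa/|x|$. We use two results on the kernel $G_t(x,x')$ of
$e^{-th_0}$, both valid for $0<\kappa\le2/\pi$. By
\cite[Theorem 1.1]{BGJP},
\begin{equation}\label{eq:heat}
 0\le G_t(x,x')\le C\Big(1+\frac t{|x|}\Big)^\sigma
 \Big(1+\frac t{|x'|}\Big)^\sigma\frac{t}{(t+|x-x'|)^4}.
\end{equation}
By \cite[Theorem 1.1]{BJKP}, the limit of $|x|^\sigma G_t(x,x')$ as
$x\to0$ exists for $t>0$ and $x'\ne0$. (These papers define the kernel
by the perturbation series. By monotone convergence it is the kernel
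for the Friedrichs extension.)

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
It is enough to show that $|x|^\sigma\psi(x,\cdot)$ converges in
$L^2(\R^{3N-3})$ as $x\to0$. The same then holds in the other
variables, so $|x|^{2\sigma}\rho(x)$ has a limit $A_\ell$. A non-zero
finite sum of terms $c\,r^\lambda(\log r)^k$ with $\re\lambda\le0$
cannot tend to zero with $r$. Hence the terms in (a) with
$\re\lambda\le-2\sigma$ reduce to $A_\ell|x|^{-2\sigma}$, and (b)
follows from (a).

Let $\bH'$ be the Hamiltonian of the electrons $2,\dots,N$, plus a
constant chosen so that $\bH'\ge1$. Write $x=x_1$, and let
$\theta\in C_c^\infty(\R^3)$ equal $1$ near $0$ and vanish near the
other nuclei. Then $(h_0+\bH')(\theta\psi)=F$ as distributions, where
\[
 F=\theta\Big(U_1(x)-\sum_{j\ge2}\frac{\alpha}{|x-x_j|}
 -\big(T(p_1)-|p_1|\big)\Big)\psi+\big[|p_1|,\theta\big]\psi
\]
and $U_1$ is bounded on $\supp\theta$. Now use Lemma~\ref{lem:bounds},
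\eqref{eq:mass}, the inequality $\sigma\le1$, and
$\int|x-x'|^{-2}|x'|^{-2}dx'=C|x|^{-1}$. They show that
\begin{equation}\label{eq:F}
 \|F(x,\cdot)\|\le C|x|^{-\sigma-1/2}\quad\text{near }0,
\end{equation}
and that $\|F(x,\cdot)\|$ is square integrable away from $0$.

The function $\theta\psi$ lies in the form domain $\cQ$ of $h_0+\bH'$.
Indeed, on functions with $x\in\supp\theta$ this form is bounded above
by that of $\bH+C$, and Lemma~\ref{lem:forms}(ii) applies. By
\eqref{eq:SSS}, $\cQ$ embeds in $L^{12/5}(\R^3;L^2)$. Since
$|x|^{-3/2}\in L^{12/7}_{\rm loc}$, the truncations
$F1_{\{|x|>\delta\}}$ converge to $F$ in the dual of $\cQ$. Hence
$\theta\psi=(h_0+\bH')^{-1}F$, and for almost all small $x$,
\[
 |x|^\sigma\psi(x,\cdot)=\int_0^\infty\!\!\int_{\R^3}
 |x|^\sigma G_t(x,x')\,e^{-t\bH'}F(x',\cdot)\,dx'\,dt .
\]
Absolute convergence is contained in the following two estimates.

By \eqref{eq:heat}, \eqref{eq:F} and scaling, the region
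$t+|x'|\le2|x|$ contributes $O(|x|^{1/2})$. The scaled integral is
finite because $2\sigma+1/2<3$. In the remaining region
$t+|x-x'|\ge(t+|x'|)/2$, so the norm of the integrand is at most
\[
 Ce^{-t}(t+|x'|)^{2\sigma-3}|x'|^{-\sigma}\|F(x',\cdot)\| .
\]
The $t$-integral of this is $O(|x'|^{-5/2}|\log|x'||)$ near $0$, and
$O(|x'|^{-2}\|F(x',\cdot)\|)$ elsewhere. It is therefore integrable,
and dominated convergence gives the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Choose $0\le\eta_j\in C_c^\infty(\R^3)$, $j\ge2$, with disjoint
supports that avoid the nuclei, such that
\[
 f(x)=\int\psi(x,x_2,\dots,x_N)\prod_{j\ge2}\eta_j(x_j)\,
 dx_2\cdots dx_N\ \ge0
\]
is not identically zero. By \eqref{eq:nu}, the continuous function
$T(p)\eta_j$ is strictly negative at every zero of $\eta_j$. By
compactness, $T(p)\eta_j\le C\eta_j$. The eigenvalue equation then
gives, for some constant $C_0$,
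\begin{equation}\label{eq:super}
 (h+C_0)f\ge0\quad\text{near }0,\text{ as distributions.}
\end{equation}

Suppose that $A_\ell=0$. Since $f\le C\sqrt\rho$, part (b) gives
$f=O(|x|^{-\sigma+\epsilon})$ for some $\epsilon\in(0,\sigma)$. Fix
$s\in(2-\sigma,2-\sigma+\epsilon)$, so that $1<s<2$ and
$\Phi(s)<\kappa$. Put
\[
 \varphi(x)=\big(|x|^{-s}-\delta^{\sigma-s}|x|^{-\sigma}\big)_+ ,
\]
which is supported in $|x|\le\delta$. By \eqref{eq:nu}, taking the
positive part of a function can only decrease its image under $|p|$ at
points where the function is positive. So \eqref{eq:Phi} and
\eqref{eq:mass} give, for $0<|x|<\delta$,
\[
 (h+C_0)\varphi\le(\Phi(s)-\kappa)|x|^{-s-1}+C|x|^{-s},
\]
with $C$ independent of $\delta\le1$. For $|x|>\delta$ we have
$(h+C_0)\varphi=-\nu_m*\varphi<0$. Thus $(h+C_0)\varphi<0$ almost
everywhere if $\delta$ is small.

Test \eqref{eq:super} with $(1-\theta(\cdot/r))\varphi\in H^1$, where
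$0\le\theta\le1$ is a cutoff equal to $1$ near $0$. By scaling and
\eqref{eq:mass},
\[
 \big|(h+C_0)\big(\theta(\cdot/r)\varphi\big)\big|
 \le C\min\{|x|^{-s-1},\,r^{3-s}|x|^{-4}\}.
\]
The integral of this against $f$ is $O(r^{2-s-\sigma+\epsilon})$, which
tends to zero with $r$. Hence $\int f\,(h+C_0)\varphi\,dx\ge0$. This
forces $f=0$, a contradiction.
\end{proof}

\appendix
\section{Auxiliary results from operator theory}\label{app}

\noindent{\bf The essential spectral radius.}
On a Banach space, $r_e(A)$ is the radius of the essential spectrum
\cite{Nus}. In particular, for $t>r_e(A)$, the spectrum of modulus $\ge
t$ consists of finitely many eigenvalues of finite algebraic
multiplicity. Since $\gamma$ is subadditive and submultiplicative, the
number $r_e$ of a triangular operator matrix is at most the largest
$r_e$ of its diagonal entries. On a projective tensor product,
\begin{equation}\label{eq:tensor}
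 r_e(A_1\otimes A_2)\le\max\{r_e(A_1)r(A_2),\ r(A_1)r_e(A_2)\}.
\end{equation}
To see this, let $\Pi_i$ be the Riesz projection for the spectrum of
$A_i$ outside a circle of radius slightly larger than $r_e(A_i)$. Then
write the identity as
$\Pi_1\otimes\Pi_2+(1-\Pi_1)\otimes1+\Pi_1\otimes(1-\Pi_2)$, where the
first term has finite rank.

\medskip\noindent{\bf The kinetic energy.}
By \cite[Theorem 7.12]{LL},
\begin{equation}\label{eq:nu}
 T(p)f(x)=\mathrm{p.v.}\!\int\big(f(x)-f(x')\big)\nu_m(x-x')\,dx',
 \qquad \nu_m(w)=\frac{m^2K_2(m|w|)}{2\pi^2|w|^2},
\end{equation}
where $\nu_0(w)=\pi^{-2}|w|^{-4}$ corresponds to $|p|$. We have
$0<\nu_m\le\nu_0$, and all derivatives of $\nu_m$ are $O(|w|^{-4})$ at
infinity. The series of the Bessel function $K_2$ gives
\begin{equation}\label{eq:mass}
\begin{gathered}
 (T(p)-|p|)f=(\nu_0-\nu_m)*f-mf,\\
 (\nu_0-\nu_m)(w)=a_1(w)|w|^{-2}+a_2(w)\log|w|
 \le C\min\{|w|^{-2},|w|^{-4}\},
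\end{gathered}
\end{equation}
with $a_1,a_2\in C^\infty(\R^3)$. The commutator $[T(p_j),\theta]$ is
bounded on $L^2$ if $\theta$ is smooth and bounded with all its
derivatives; see \cite[Appendix A]{FS}. We also use the critical
hydrogen inequality \cite[Theorem 2.3]{SSS}: for some $c>0$,
\begin{equation}\label{eq:SSS}
 |p|-\frac{2}{\pi|x|}\ge c\,|p|^{1/2}-C .
\end{equation}

\begin{lemma}\label{lem:forms}
Let $\mathbf K$ be a translate of $\bH$, or $\bT_0+W$ with a model
potential $W$. Let $\cQ$ be its form domain, and let $\theta$ be smooth
and bounded with all its derivatives.
\begin{enumerate}
\item[(i)] $\mathbf K\ge c(-\Delta)^{1/4}-C$ for some $c>0$.
\item[(ii)] Multiplication by $\theta$ is continuous on $\cQ$. If the
potentials of two such operators differ by a bounded function near a
compact set, then their form domains contain the same functions
supported in that set.
\item[(iii)] Let $u\in L^2$ and $\theta u\in\cQ$, and suppose that the
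distribution $\theta\mathbf Ku$ is in $L^2$. Then $\|\theta
u\|_{H^{1/4}}\le C(\|\theta\mathbf Ku\|_2+\|u\|_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sum\theta_i^2=1$ is a finite partition of unity by real functions
of the above kind, the commutator bound gives
\[
 \sum_i\langle\theta_iu,\mathbf K\theta_iu\rangle
 =\langle u,\mathbf Ku\rangle+O(\|u\|_2^2),\qquad u\in C_c^\infty .
\]
For (i), drop the repulsion, separate the nuclei by this formula in
each variable, and use \eqref{eq:SSS}. The continuity in (ii) follows
from the formula for the pair $\theta$, $(1-\theta^2)^{1/2}$, where we
may assume that $\theta$ is real and $|\theta|\le1/2$. An element of
$\cQ$ with compact support can therefore be approximated by test
functions supported near that set. On these the two form norms are
equivalent, which proves the rest of (ii).

In (iii), $\mathbf K(\theta u)$ differs from $\theta\mathbf Ku$ by a
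bounded commutator applied to $u$. Since $C_c^\infty$ is a form core,
$\theta u$ lies in the operator domain, and (i) gives the estimate.
\end{proof}

\end{document}
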